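\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Exceptional Sets: the Endpoint and Loewner Targets]{Exceptional Sets for Quasiconformal Mappings: the Endpoint and Loewner Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

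\begin{abstract}
In an Ahlfors $Q$-regular space with a $p$-Poincar\'e inequality, the metric definition of quasiconformality need not be checked on a set of $\sigma$-finite $\cH^{Q-p}$-measure. Esmayli, Koskela and Nguyen showed, for $Q=2$ and $1<p<2$, that a $(p+\eps)$-Poincar\'e inequality is not enough.

We show, for all $Q>1$ and $1\le p<Q$, that it is not enough to assume the $q$-Poincar\'e inequality for every $q>p$, even if the target is Ahlfors regular. The target in such an example can be a Loewner space if and only if $Q-p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A bound on the infinitesimal distortion of balls forces a homeomorphism of $\R^n$, $n\ge2$, to be Sobolev regular and quasisymmetric. Heinonen and Koskela~\cite{HK98} extended this principle to Ahlfors regular spaces that support a Poincar\'e inequality. In applications the bound is often known only outside a small set, and one wants to know how large that set may be.

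\subsection{Exceptional sets in the metric definition}
For a homeomorphism $f\colon X\to Y$ of metric spaces without isolated points, let
\begin{align*}
L_f(x,r)&=\sup\{d(f(x),f(x')):d(x,x')\le r\},\\
l_f(x,r)&=\inf\{d(f(x),f(x')):d(x,x')\ge r\}.
\end{align*}
Denote by $H_f(x)$ and $h_f(x)$ the upper and lower limits of $L_f(x,r)/l_f(x,r)$ as $r\to0$. The map is \emph{metrically quasiconformal} if $H_f$ is bounded. Given $E\subset X$, we consider the weaker condition
\begin{equation}\label{eq:off}
h_f<\infty\ \text{ on }X\setminus E,\qquad h_f\le H<\infty\ \text{ almost everywhere.}
\end{equation}
In $\R^n$ it implies quasiconformality when $E$ has $\sigma$-finite $\cH^{n-1}$-measure. This is due to Kallunki and Koskela~\cite{KK}, following Gehring~\cite{Geh} and Heinonen and Koskela~\cite{HK95}. Here is the metric counterpart, stated for compact spaces.

\begin{theorem}[\cite{BKR,KW}]\label{thm:BKR}
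Let $X$ be compact and Ahlfors $Q$-regular, let $1\le p<Q$, and let $E\subset X$ have $\sigma$-finite $\cH^{Q-p}$-measure. Suppose that a homeomorphism $f\colon X\to Y$ satisfies \eqref{eq:off} and that $Y$ is Ahlfors $Q$-regular off $f(E)$. Then $f\in N^{1,p}(X;Y)$. If $X$ supports a $p$-Poincar\'e inequality, then $f\in N^{1,Q}(X;Y)$.
\end{theorem}

See \cite{Wil,LZ,Nt1} for related results. Koskela and Wildrick~\cite{KW} showed that the Poincar\'e inequality cannot be omitted from the last assertion. Esmayli, Koskela and Nguyen~\cite[Theorem~1.3]{EKN} went further. For $Q=2$, $1<p<2$ and $\eps>0$, they constructed a planar space $X$ with a $(p+\eps)$-Poincar\'e inequality, a set $E$ with $0<\cH^{2-p}(E)<\infty$, and a homeomorphism $f$ with $H_f=1$ off $E$ that lies in no $N^{1,q}$ with $q\ge p+\eps$. They also remark that there are higher dimensional analogues. Their space depends on $\eps$, and their target is regular only off $f(E)$.

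\subsection{Main results}
Our first result reaches the endpoint, for all exponents and with a regular target.

\begin{theorem}\label{thm:A}
Let $Q>1$ and $1\le p<Q$. There are compact Ahlfors $Q$-regular spaces $X$ and $Y$, a compact set $E\subset X$ and a homeomorphism $f\colon X\to Y$ such that
\begin{itemize}
\item $X$ is geodesic and supports a $q$-Poincar\'e inequality if and only if $q>p$,
\item $E$ is Ahlfors $(Q-p)$-regular, so that $0<\cH^{Q-p}(E)<\infty$,
\item $H_f(x)=1$ for every $x\in X\setminus E$,
\item $f\in N^{1,p}(X;Y)$, but for every $q>p$ the curves on which $f$ is not absolutely continuous have positive $q$-modulus, and so $f\notin N^{1,q}(X;Y)$.
\end{itemize}
For $Q=2$ and $1<p<2$ there is also such an example with $X,Y\subset\R^2$, in which $Y$ is only required to be Ahlfors $2$-regular off $f(E)$.
\end{theorem}

The planar example works with the Euclidean metric on $X$ and with the bi-Lipschitz equivalent length metric, in which $X$ is geodesic.

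The usual setting of the theory is that of mappings between two Loewner spaces, so it is natural to ask whether $Y$ can support a Poincar\'e inequality too. The answer depends on whether the dimension of $E$ exceeds one.

\begin{theorem}\label{thm:B}
Suppose that $Q-p>1$. Then in Theorem~\ref{thm:A} one can take $Y=X$, with $f$ a local isometry on $X\setminus E$. Alternatively, one can take $Y$ to be geodesic and to support a $1$-Poincar\'e inequality.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $X$ and $Y$ be compact and Ahlfors $Q$-regular, $Q>1$. Assume that $X$ is linearly locally connected and that $Y$ supports a $Q$-Poincar\'e inequality. If a homeomorphism $f\colon X\to Y$ satisfies \eqref{eq:off} for a set $E$ of $\sigma$-finite $\cH^1$-measure, then $f$ is quasisymmetric.
\end{theorem}

For $Q<2$ this allows exceptional sets of codimension less than one. Together, the theorems determine exactly which Hausdorff measures are admissible.

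\begin{corollary}\label{cor}
Let $1\le p<Q$ and $0\le s<Q$. Consider homeomorphisms $f\colon X\to Y$ of compact Ahlfors $Q$-regular spaces such that $X$ supports a $q$-Poincar\'e inequality for every $q>p$, and such that \eqref{eq:off} holds for some $E$ of $\sigma$-finite $\cH^s$-measure.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All such maps belong to $N^{1,Q}$ if and only if $s<Q-p$.
\item All such maps whose target supports a $Q$-Poincar\'e inequality belong to $N^{1,Q}$ if and only if $s<Q-p$ or $s\le1$. The same is true for targets with a $1$-Poincar\'e inequality.
\end{enumerate}
\end{corollary}

Remark~\ref{rem:gauge} extends (a) to arbitrary gauge functions. We do not decide whether, for $Q-p\le1$, the target in Theorem~\ref{thm:A} can be linearly locally connected, or whether it can be planar and Ahlfors regular at once.

\subsection{Comparison to earlier constructions}
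As in \cite{KW,EKN}, the exceptional set is a product $\fC\times\fD$, and the failure of absolute continuity comes from the Cantor function of $\fD$. The Poincar\'e threshold computed in \cite{EKN} can be written as $p/(1-\dim\fD)$, so their self-similar sets cannot reach the endpoint. Our set $\fD$ branches so rarely that its dimension is zero. Our estimate for crossing $E$ is a discrete version of the averaging over pencils of curves in \cite{EKN}.

To treat every $Q$ we use weighted graphs of the kind familiar from uniformized hyperbolic fillings~\cite{BHK,BBS}, with each edge replaced by one of Laakso's spaces~\cite{La}. The regular target in Theorem~\ref{thm:A} is obtained by changing the scales and giving $\fD$ positive length. In Theorem~\ref{thm:B} the set $\fC$ is a snowflaked circle, which we rotate by the Cantor function.

Theorem~\ref{thm:C} is proved by applying the covering method of \cite{BKR} to $f^{-1}$. The symmetry between $f$ and $f^{-1}$ is exploited in $\R^n$ by Ntalampekos~\cite{Nt1}. He also observed, for Sobolev maps on planar domains, that a closed set is negligible if its image has $\sigma$-finite length~\cite[Section~4]{Nt2}.

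\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants may depend on the fixed data of a construction and on $q$, but never on points, levels, radii or functions. Dependence on a further parameter $M$ is shown by a subscript. The mean of $u$ over $A$ is $u_A=\fint_Au\,d\mu$, and $|\cdot|$ denotes Lebesgue measure on $\R$.

\section{Preliminaries}
\subsection{Ahlfors regularity}
A space $(X,d,\mu)$ is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))\approx r^Q$ for $x\in X$ and $0<r<\diam X$. It is \emph{Ahlfors $Q$-regular off $F$} if this holds, with uniform constants, for all $x\notin F$ and all $r$ less than some $r_x>0$. In a regular space we have Bojarski's inequality \cite[Exercise~2.10]{He}: for balls $B_i$, numbers $a_i\ge0$ and $\lambda\ge1$,
\begin{equation}\label{eq:boj}
\Bigl\|\sum a_i\chi_{\lambda B_i}\Bigr\|_Q\lesssim_\lambda\Bigl\|\sum a_i\chi_{B_i}\Bigr\|_Q .
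\end{equation}

\subsection{Upper gradients and Poincar\'e inequalities}
We follow \cite{HKST} for the $q$-modulus $\Mod_q$ and for upper gradients. A continuous map on a compact space belongs to $N^{1,q}$ if it has an upper gradient in $L^q$. It is then absolutely continuous on $q$-almost every curve. The space supports a \emph{$q$-Poincar\'e inequality} if
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le CR\Bigl(\fint_{CB}g^q\,d\mu\Bigr)^{1/q}
\end{equation}
for all balls $B$ of radius $R$, all integrable $u$ and all upper gradients $g$ of $u$.

A space is \emph{linearly locally connected} if there is $\lambda\ge1$ such that any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$.

We use the following results about compact Ahlfors $Q$-regular spaces, $Q>1$.
\begin{enumerate}[label=(P\arabic*)]
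\item It suffices to prove \eqref{eq:PI} for Lipschitz $u$, with $g$ equal to the pointwise upper Lipschitz constant $\Lip u$ \cite[Theorem~2]{Ke}.
\item A space with a Poincar\'e inequality is quasiconvex \cite[Theorem~8.3.2]{HKST}. Its length metric is therefore geodesic and bi-Lipschitz equivalent to the given metric.
\item A space with a $Q$-Poincar\'e inequality is Loewner and linearly locally connected \cite[Theorems~5.7 and~3.13]{HK98}. In particular, there is $c>0$ such that the curves joining two disjoint continua $F_1,F_2$ with $\dist(F_1,F_2)\le\min_i\diam F_i$ have $Q$-modulus at least $c$.
\item A metrically quasiconformal map from a Loewner space onto a linearly locally connected space is quasisymmetric \cite[Theorem~4.9]{HK98}.
\item For each $Q>1$ there is a compact geodesic Ahlfors $Q$-regular space with a $1$-Poincar\'e inequality \cite{La}.
\end{enumerate}

\begin{lemma}\label{lem:notAC}
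Let $X$ be compact and Ahlfors regular and support a $q$-Poincar\'e inequality. Let $U\colon X\to\R$ be continuous, nonconstant, and locally constant outside a closed null set $E$. Then the curves on which $U$ is not absolutely continuous have positive $q$-modulus.
\end{lemma}
\begin{proof}
Suppose not. Since $q$-almost every curve has zero length in $E$, the function $U$ is constant on $q$-almost every curve. Choose $\rho\in L^q$ with infinite integral over each of the remaining curves. Then $\eps\rho$ is an upper gradient of $U$ for every $\eps>0$, and \eqref{eq:PI} shows that $U$ is constant.
\end{proof}

\section{The Spaces}
\subsection{Scales and the Cantor set $\fD$}
Put $N_k=2^{\lfloor\sqrt k\rfloor}$ for $k\ge0$, so that
\begin{equation}\label{eq:N}
N_m/N_k\le2^{1+\sqrt{m-k}}\qquad(m\ge k).
\end{equation}
A \emph{scale sequence of exponent} $s\in(0,Q)$ is a sequence $(r_k)_{k\ge0}$ such that $r_0=1$, $\kappa\le r_{k+1}/r_k\le1-\kappa$ for some $\kappa>0$, and, for every $\eps>0$,
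\begin{equation}\label{eq:exp}
\Bigl|\log_2\frac{r_k}{r_m}-\frac{m-k}{s}\Bigr|\le\eps(m-k)+C_\eps\qquad(m\ge k).
\end{equation}
The main examples are $r_k=2^{-k/s}$ and
\begin{equation}\label{eq:main}
r_k=(2^kN_k)^{-1/s}.
\end{equation}

Fix a scale sequence and $\beta\in\{0,1\}$, and let
\[
\ell_j=2^{-j}\Bigl(\beta+\sum_{i>j}2^ir_{i^2}\Bigr).
\]
Start from $[0,\ell_0]$. In step $j\ge1$, remove a central open gap of length $2r_{j^2}$ from each remaining interval. This leaves $2^j$ intervals of length $\ell_j$. The limit is a Cantor set $\fD$ with $|\fD|=\beta$, which we call \emph{thin} if $\beta=0$ and \emph{fat} if $\beta=1$. Set
\[
I=[-1,\ell_0+1],\qquad\delta(y)=\dist(y,\fD),\qquad P_k=\{y\in I:\delta(y)=r_k\}.
\]

The \emph{$k$-intervals} are the closed $r_k$-neighborhoods of the intervals left after step $\lfloor\sqrt k\rfloor$. There are $N_k$ of them. They have disjoint interiors, their union is $\{\delta\le r_k\}$, and their endpoints form $P_k$. For $m\ge k$, each of them contains exactly $N_m/N_k$ of the $m$-intervals. In the thin case $\ell_j\lesssim r_{(j+1)^2}$, and hence
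\begin{equation}\label{eq:thin}
\text{every $k$-interval has length}\approx r_k.
\end{equation}

The two closed end segments of length $r_k-r_{k+1}$ of a $k$-interval are its \emph{collars}; they have \emph{level} $k$. The function $\delta$ maps such a collar isometrically onto $[r_{k+1},r_k]$. Its \emph{outer} endpoint is in $P_k$ and its \emph{inner} endpoint is in $P_{k+1}$. Between the two collars lie one or two $(k+1)$-intervals. Thus, for each $n$, the collars of level less than $n$ and the $n$-intervals tile $I$. The union of all collars is $I\setminus\fD$.

\subsection{Sites and links}
We use two graphs $G$. In both, the vertices of level $k\ge0$ are the pairs $(k,j)$ with $j\in\Z/2^k\Z$. An edge $(k,j,i)$ of level $k$ joins its \emph{upper} vertex $(k,j)$ to its \emph{lower} vertex $(k+1,2j+i)$.
\begin{itemize}
\item In the \emph{tree}, $i\in\{0,1\}$.
\item In the \emph{circular graph}, $i\in\{0,1,2\}$. This graph is used only when $s>1$.
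\end{itemize}
Edges have length one, and $d_G$ is the path metric. Ancestors and descendants always refer to the tree. A \emph{ray} is an infinite descending path in the tree that starts at the root. The uniform measure on rays gives mass $2^{-k}$ to the rays through a given vertex of level $k$.

A \emph{site} of level $k$ is a pair $a=(v,y)$, where $v$ is a vertex of level $k$ and $y\in P_k$. A \emph{link} of level $k$ is a pair $b=(e,\Lambda)$, where $e$ is an edge and $\Lambda$ is a collar, both of level $k$. Its \emph{upper end} is the site formed by the upper vertex of $e$ and the outer endpoint of $\Lambda$. Its \emph{lower end} is formed by the lower vertex and the inner endpoint. Every site is the upper end of some link, and it is an end of boundedly many links.

Let $b=(e,\Lambda)$ have level $m\ge k$. Its \emph{ancestor} $a_k(b)$ is the site formed by the level $k$ ancestor of the upper vertex of $e$ and the left endpoint of the $k$-interval containing $\Lambda$. A site of level $k$ is the ancestor of at most $6\cdot2^{m-k}N_m/N_k$ links of level $m$.

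\subsection{Block spaces}
The next definition lists what the proof of the Poincar\'e inequality needs. In it, $u$ is an arbitrary Lipschitz function.

\begin{definition}\label{def:block}
Fix $G$, a scale sequence of exponent $s$, and the corresponding thin set $\fD$. A \emph{block space of exponent $s$} is a compact metric measure space $X$ with a closed, nowhere dense null set $E$, a compact set $A_a$ for each site $a$, and a compact \emph{block} $X_b$ for each link $b$, such that the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item The blocks cover $X\setminus E$ with bounded overlap. If $b$ has level $k$ and $a$ is an end of $b$, then $A_a\subset X_b$,
\[
\diam X_b\lesssim r_k\approx\dist(X_b,E),\qquad\mu(A_a)\approx\mu(X_b)\approx r_k^Q,
\]
and $\int_{X_b}|u-u_{X_b}|\,d\mu\lesssim r_k\int_{X_b}\Lip u\,d\mu$.
\item There is $c>0$ such that, if $x$ lies in a block of level $k$ and $R\le cr_k$, then $B=B(x,R)$ satisfies $\mu(B)\approx R^Q$ and \eqref{eq:PI} with $q=1$ and $g=\Lip u$.
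\item Let $a=(v,y)$ and $a'=(v',y')$ have level $k$. If $v=v'$, then $\dist(A_a,A_{a'})\lesssim r_k+|y-y'|$. If $\dist(A_a,A_{a'})\le Mr_k$, then $|y-y'|\lesssim_Mr_k$ and $d_G(v,v')\lesssim_M1$.
\end{enumerate}
\end{definition}

When we speak of the position of a site $a$, we mean that of $A_a$.

\begin{lemma}\label{lem:geom}
In a block space the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The ancestor $a_k(b)$ lies within $Cr_k$ of $X_b$.
\item If $\dist(x,E)\le Mr_k$, then some site of level $k$ lies within $C_Mr_k$ of $x$.
\item For $m\ge k$, at most $C_M2^{m-k}N_m/N_k$ blocks of level $m$ meet $B(x,Mr_k)$.
\item The space is Ahlfors $Q$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $b$ have level $m$. By \eqref{eq:thin} and (B3), $a_m(b)$ is within $Cr_m$ of the upper end of $b$. For $i<m$, there is a link with upper end $a_i(b)$ whose lower end has the same vertex as $a_{i+1}(b)$ and lies over the same $i$-interval. Hence $a_i(b)$ and $a_{i+1}(b)$ are within $Cr_i$ of each other. Now sum over $k\le i<m$.

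(b) The point $x$ is within $r_k$ of a block, and the level $m$ of this block satisfies $r_m\lesssim_Mr_k$. If $m\ge k$, use (a). Otherwise $k-m\lesssim_M1$, and we follow links down to level $k$.

(c) By (a), the level $k$ ancestors of these blocks lie within $C_Mr_k$ of $x$. By (B3) there are boundedly many such sites.

(d) If $R$ is at most a small multiple of $\dist(x,E)$, use (B2). Otherwise, for $R<\diam X$, there is $k$ with $r_k\approx R$ such that all blocks meeting $B(x,R)$ have level at least $k$. By (c), \eqref{eq:N}, \eqref{eq:exp} and $s<Q$,
\[
\mu(B(x,R))\lesssim\sum_{m\ge k}2^{m-k}\frac{N_m}{N_k}r_m^Q\lesssim r_k^Q.
\]
For the lower bound, choose $j$ so that $r_j$ is comparable to a small fixed multiple of $R$. If $\dist(x,E)\le r_j$, then by (b) the ball contains a set $A_a$ of level $j$. If not, apply (B2) with a radius comparable to $r_j$.
\end{proof}

\subsection{A block space in the plane}\label{sec:planar}
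Let $Q=2$ and $0<s<1$, let $G$ be the tree, and take a scale sequence of exponent $s$ with $r_{k+1}/r_k\le2^{-1/s}<1/2$, such as \eqref{eq:main}. Let $\fC\subset[0,1]$ be the central Cantor set whose intervals $I_v$ of generation $k$ have length $r_k$. They are indexed by the vertices of level $k$, and the gap between the two children of $I_v$ has length $\approx r_k$. Define
\[
E=\fC\times\fD,\qquad X=E\cup\bigcup I_v\times\Lambda,
\]
where $v$ and $\Lambda$ run over vertices and collars of equal level. With the Euclidean metric and area, $X$ is compact, and $E$ is a nowhere dense null set.

For $a=(v,y)$, let $A_a$ be the union of the one or two rectangles $I_v\times\Lambda$ for which $y$ is the outer endpoint of $\Lambda$. If $a$ has level $k$, this is a rectangle with sides $\approx r_k$. For a link $b$ with ends $a$ and $a'$, let $X_b=A_a\cup A_{a'}$. This L-shaped polygon is uniformly bi-Lipschitz to a square of side $r_k$, which gives (B1).

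The only rectangles $A_{a'}$ within $cr_k$ of $A_a$ are those linked to $a$, and they are at distance $\gtrsim r_k$ from each other. So a ball of radius $cr_k$ centered in $A_a$ lies in a single block, which gives (B2). Finally, $\dist(I_v,I_{v'})\gtrsim r_j$ if the last common ancestor of two distinct vertices $v,v'$ of equal level has level $j$. This gives (B3). Thus $X$ is a block space.

\subsection{Block spaces of every dimension}\label{sec:general}
Let $Q>1$, and fix either graph and a scale sequence. Let $(L,d_L,\mu_L)$ be a space given by (P5), and choose disjoint closed balls $Z_0,Z_1\subset L$. After rescaling, $\dist(Z_0,Z_1)\ge1/\kappa$. The function
\[
h=\frac{\dist(\cdot,Z_0)}{\dist(\cdot,Z_0)+\dist(\cdot,Z_1)}
\]
is then $\kappa$-Lipschitz, with $h\approx\dist(\cdot,Z_0)$ and $1-h\approx\dist(\cdot,Z_1)$.

\subsubsection{The thickened graph}
Take a copy $L_e$ of $L$ for each edge $e$. For each vertex $v$ of level $k$, identify the copies of $Z_{k\bmod2}$ in all $L_e$ with $v\in e$, and call the resulting set $Z_v$. Let $W^\circ$ be the quotient. Each $w\in W^\circ$ has a well-defined coordinate $z(w)\in L$.

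Define $\pi\colon W^\circ\to G$ by sending $w\in L_e$ to the point of $e$ at distance $h(z(w))$ from the vertex of even level. Then $\pi^{-1}(v)=Z_v$. Let $t$ be the function on $G$ that equals $r_k$ at vertices of level $k$ and is affine on edges. We also write $t$ for $t\circ\pi$.

A \emph{chain} is a finite concatenation of rectifiable curves, each lying in some $L_e$. Its \emph{weighted length} is $\int t\,ds$, where $ds$ is arc length in $L$. Let $d_W(w,w')$ be the infimum of the weighted lengths of chains from $w$ to $w'$. Over an edge of level $k$ we have $|dt|\le\kappa r_k\,ds\le t\,ds$, so $t$ is $1$-Lipschitz. In particular, $t\ge(1-\eps)t(w)$ along any chain from $w$ of weighted length at most $\eps t(w)$. Since $z$ and $\pi$ do not increase unweighted length, for $0<\eps<1$ we get
\begin{equation}\label{eq:lower}
\frac{d_W(w,w')}{t(w)}\ge\min\bigl\{\eps,\ (1-\eps)\max\{d_L(z(w),z(w')),\,d_G(\pi(w),\pi(w'))\}\bigr\}.
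\end{equation}
Geodesics of $L$ give the matching upper bounds within $L_e$. Thus, for $w,w'\in L_e$ and $e$ of level $k$,
\begin{equation}\label{eq:conf}
\frac{d_W(w,w')}{d_L(z(w),z(w'))}\approx r_k,\qquad\text{and this ratio tends to $t(w)$ as $w'\to w$.}
\end{equation}

Define the \emph{angle} $\theta\colon G\to\R/\Z$ by letting it run affinely from $j2^{-k}$ to $(2j+i)2^{-k-1}$ along the edge $(k,j,i)$. We also write $\theta$ for $\theta\circ\pi$.

\begin{lemma}\label{lem:W}
If $v,v'$ have level $k$ and $\dist(Z_v,Z_{v'})\le Mr_k$, then $d_G(v,v')\lesssim_M1$. For the circular graph, $\theta$ is Lipschitz on $W^\circ$.
\end{lemma}
\begin{proof}
Join $Z_v$ to $Z_{v'}$ by a chain of weighted length at most $2Mr_k$. Since $t$ is $1$-Lipschitz, the chain visits only levels $m\ge k-C_M$. For the tree this proves the claim.

For the circular graph we have $s>1$, so \eqref{eq:exp} gives $2^{-m}\lesssim_M2^{-k}r_m/r_k$ at these levels. Therefore
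\[
|d\theta|\le2^{-m}\,ds\lesssim_M2^{-k}r_k^{-1}\,t\,ds,
\]
and the angles of $v$ and $v'$ differ by at most $C_M2^{-k}$. The claim follows because $(k,j)$ and $(k,j+1)$ have the common neighbor $(k+1,2j+2)$. The same estimate with $k=0$ shows that $\theta$ is Lipschitz.
\end{proof}

Let $W$ be the completion of $W^\circ$. If $v$ has level $k$, then every $L_e$ whose upper vertex is $v$ or a descendant of $v$ lies within $Cr_k$ of $Z_v$. Hence $W$ is compact, and $\fC:=W\setminus W^\circ=\{t=0\}$. Each ray converges to a point of $\fC$, and by a diagonal argument each point of $\fC$ is such a limit. Let $\nu$ be the image on $\fC$ of the uniform measure on rays. By Lemma~\ref{lem:W}, a ball of radius $Mr_k$ meets $Z_v$ for only boundedly many $v$ of level $k$. It follows that
\begin{equation}\label{eq:nu}
\nu(B(\xi,r_k))\approx2^{-k}\qquad(\xi\in\fC).
\end{equation}

\subsubsection{The space $X$}
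For thin or fat $\fD$, define
\[
X=\{(w,y)\in W\times I:t(w)=\delta(y)\},\qquad E=\fC\times\fD,
\]
with the metric $\max\{d_W(w,w'),|y-y'|\}$. The space $X$ is compact, and $E$ is nowhere dense in it. For a site $a=(v,y)$ and a link $b=(e,\Lambda)$, put
\[
A_a=Z_v\times\{y\},\qquad X_b=X\cap(L_e\times\Lambda).
\]
The projection $X_b\to L_e$ is an isometric bijection, because $|y-y'|=|t(w)-t(w')|$ on $X_b$. Let $\mu_b$ be the copy of $r_k^Q\mu_L$ on $X_b$, where $k$ is the level of $b$, and set
\[
\mu=\sum_b\mu_b+\nu\times\mathcal L^1|_{\fD}.
\]
The last term vanishes in the thin case.

\begin{proposition}\label{prop:block}
The space $X$ satisfies \textup{(B1)--(B3)}. In the thin case it is therefore a block space.
\end{proposition}
\begin{proof}
Two blocks meet only in a set $A_a$, where $a$ is an end of both. Hence $\mu\approx\mu_b$ on $X_b$. Also $\dist((w,y),E)\approx t(w)$. Now (B1) follows from \eqref{eq:conf} and the $1$-Poincar\'e inequality in $L$, and (B3) follows from Lemma~\ref{lem:W}.

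For (B2), let $x=(w,y)\in X_b$, where $b=(e,\Lambda)$ has level $k$, and let $B=B(x,\eta r_k)$ with $\eta$ small. By \eqref{eq:lower}, each $(w',y')\in B$ satisfies
\[
d_L(z(w),z(w'))+d_G(\pi(w),\pi(w'))+|y-y'|/r_k\lesssim\eta.
\]
Let $C_0$ be a large constant. If $\pi(w)$ is at distance at least $C_0\eta$ from both vertices of $e$, then $\pi(w')$ is interior to $e$ and $y'$ is interior to $\Lambda$. So $B\subset X_b$, and (B2) follows from the properties of $L$.

Otherwise $\pi(w)$ is within $C_0\eta$ of a vertex $v$ of $e$. Let $a=(v,y_0)$ be the corresponding end of $b$, so that $|y-y_0|\lesssim\eta r_k$. Edges not containing $v$ are at distance at least $1$ from $v$, and collars not containing $y_0$ are at distance $\gtrsim r_k$ from $y_0$. For small $\eta$, therefore, $B$ is covered by the boundedly many blocks that have $a$ as an end.

Let $Z_i$ be the ball glued at $v$. By the choice of $h$, the point $z(w)$ is within $C\eta$ of some $z_0\in Z_i$. For a suitable $C_1$, the copies of $B_L(z_0,C_1\eta)$ in the blocks at $a$ cover $B$ and lie in $CB$. All of them contain the copy in $A_a$ of $Z_i\cap B_L(z_0,C_1\eta)$. This set has $\mu_L$-measure $\approx\eta^Q$, since $Z_i$ is a ball in a geodesic regular space. Apply the Poincar\'e inequality of $L$ in each copy, and compare each mean with the mean over this common subset. This gives (B2).
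\end{proof}

\begin{proposition}\label{prop:fat}
If $G$ is the tree, $r_k=2^{-k/(Q-1)}$ and $\fD$ is fat, then $X$ is Ahlfors $Q$-regular.
\end{proposition}
\begin{proof}
By (B2), it is enough to prove, for $x=(w,y)$, that $\mu(B(x,r_k))\lesssim_Mr_k^Q$ when $\delta(y)\le Mr_k$, and that $\mu(B(x,Cr_k))\gtrsim r_k^Q$ when $\delta(y)\le r_k$. Let $J=I\cap[y-r_k,y+r_k]$. A collar $\Lambda$ that meets $J$ has level $m\ge k-C_M$. Since $r_m^{Q-1}=2^{-m}$,
\begin{equation}\label{eq:fibre}
2^{m-k}r_m^Q=2^{-k}r_m\approx2^{-k}|\Lambda|.
\end{equation}

By Lemma~\ref{lem:W}, at most $C_M2^{m-k}$ blocks over $\Lambda$ meet $B(x,r_k)$, and $\nu(B(w,r_k))\lesssim_M2^{-k}$. The collars that meet $J$ have total length $\lesssim_Mr_k$. Summing \eqref{eq:fibre} and adding the part in $E$ gives the upper bound $C_M2^{-k}r_k=C_Mr_k^Q$.

For the lower bound, choose $v$ of level $k$ with $Z_v$ within $Cr_k$ of $w$. The edges on the rays through $v$ give at least $2^{m-k}$ blocks over $\Lambda$, all contained in $B(x,Cr_k)$. The limits of these rays form a set of $\nu$-measure at least $2^{-k}$. Hence
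\[
\mu(B(x,Cr_k))\gtrsim2^{-k}\Bigl(\sum_{\Lambda\cap J\ne\emptyset}|\Lambda|+|J\cap\fD|\Bigr)\ge2^{-k}|J|\ge r_k^Q.\qedhere
\]
\end{proof}

\section{The Poincar\'e Inequality on Block Spaces}
\begin{theorem}\label{thm:PI}
A block space of exponent $s$ supports a $q$-Poincar\'e inequality for every $q\ge1$ with $q>Q-s$.
\end{theorem}

Fix such a $q$ and a Lipschitz function $u$. Write $g=\Lip u$ and $u_a=u_{A_a}$.

\subsection{Crossing the exceptional set}
\begin{lemma}\label{lem:cross}
Let $a$ be a site of level $k$ and $a'$ a site of level $k$ or $k+1$, both within $Mr_k$ of a point $x$. Then
\[
|u_a-u_{a'}|\lesssim_Mr_k\Bigl(\fint_{B(x,C_Mr_k)}g^q\,d\mu\Bigr)^{1/q}.
\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $M$. By (B1), the ends $a_1,a_2$ of a link $b$ of level $m$ satisfy
\begin{equation}\label{eq:link}
|u_{a_1}-u_{a_2}|\lesssim r_m^{1-Q}\int_{X_b}g\,d\mu.
\end{equation}

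\emph{Step 1: sites with the same vertex.} Let $a=(v,y)$ and $a'=(v,y')$ with $y<y'$. By (B3), $y'-y\lesssim r_k$. Fix a ray through $v$, with vertices $v_m$ and edges $e_m$ of level $m$. For $n>k$, the interval $[y,y']$ is tiled by $n$-intervals and collars of level less than $n$. To each division point $\eta\in P_m$ attach the site $(v_m,\eta)$.

The sites at the endpoints of a collar $\Lambda$ of level $m$ are the ends of the link $(e_m,\Lambda)$. The sites at the endpoints of an $n$-interval are within $Cr_n$ of each other, by \eqref{eq:thin} and (B3). There are at most $N_n$ such intervals, $u$ is Lipschitz, and $N_nr_n\to0$. So their total contribution to the telescoping sum vanishes as $n\to\infty$, and \eqref{eq:link} gives
\begin{equation}\label{eq:ray}
|u_a-u_{a'}|\lesssim\sum_m\ \sum_{\substack{\Lambda\subset[y,y']\\\text{of level }m}}r_m^{1-Q}\int_{X_{(e_m,\Lambda)}}g\,d\mu.
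\end{equation}

Since $\delta\lesssim r_k$ on $[y,y']$, only levels $m\ge k_0$ occur, where $0\le k-k_0\lesssim1$. The level $k_0$ ancestors of these links have vertex $v_{k_0}$, and their second coordinates are within $Cr_k$ of $y$. The same is true for a link with upper end $a$. By Lemma~\ref{lem:geom}(a) and (B3), all blocks in \eqref{eq:ray} therefore lie in a ball $B^*=B(x,Cr_k)$ that does not depend on the ray. Let $S_m$ be the union of the level $m$ blocks contained in $B^*$. By Lemma~\ref{lem:geom}(c),
\[
\mu(S_m)\lesssim2^{m-k}(N_m/N_k)\,r_m^Q.
\]

Now average \eqref{eq:ray} over the rays through $v$. A given edge of level $m$ is used with probability at most $2^{k-m}$. By bounded overlap and H\"older's inequality,
\begin{align*}
|u_a-u_{a'}|&\lesssim\sum_{m\ge k_0}2^{k-m}r_m^{1-Q}\int_{S_m}g\,d\mu\\
&\lesssim r_k^{1-Q/q}\|g\|_{L^q(B^*)}\sum_{m\ge k_0}\Bigl(\frac{N_m}{N_k}\Bigr)^{1-1/q}2^{-(m-k)/q}\Bigl(\frac{r_m}{r_k}\Bigr)^{1-Q/q}.
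\end{align*}
By \eqref{eq:N} and \eqref{eq:exp}, for each $\eps>0$ the term of index $m\ge k$ in the last sum is at most
\[
C_\eps\,2^{-(m-k)\left(\frac{q+s-Q}{qs}-\eps\right)}.
\]
As $q+s>Q$, the sum is bounded independently of $k$. This proves the lemma for sites with the same vertex.

\emph{Step 2: the general case.} Let $a=(v,y)$ and $a'=(v',y')$. By (B3), $d_G(v,v')\lesssim1$ and $|y-y'|\lesssim r_k$. (If $a'$ has level $k+1$, apply (B3) to $a$ and the level $k$ ancestor of a link with upper end $a'$.) Join $v$ to $v'$ by a shortest path in $G$. Its edges have levels within a bounded distance of $k$. By \eqref{eq:thin}, for each of these edges we can choose a collar of the same level within $Cr_k$ of $y$, and so obtain a link.

We can now pass from $a$ to $a'$ in boundedly many moves. Each move either crosses one of these links, or changes the second coordinate of a site by at most $Cr_k$. By (B1) and (B3), all sites involved lie within $Cr_k$ of $x$. Apply \eqref{eq:link} to the moves of the first kind and Step~1 to those of the second.
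\end{proof}

\subsection{Proof of Theorem~\ref{thm:PI}}
By (P1) it suffices to prove \eqref{eq:PI} for $u$ and $g$. Let $B=B(x,R)$ with $R\le2\diam X$. By (B2), we may assume that $\dist(x,E)\lesssim R$. Choose $k$ with $r_k\approx R$ such that every block meeting $B$ has level at least $k$. By Lemma~\ref{lem:geom}(b), there is a site $a$ of level $k$ within $Cr_k$ of $x$.

Let $x'\in B\cap X_b$, where $b$ has level $m$. Apply Lemma~\ref{lem:cross} along the sequence formed by $a$, the ancestors $a_k(b),\dots,a_m(b)$, and the upper end of $b$. By Lemma~\ref{lem:geom}(a) and (B1), we obtain
\[
|u(x')-u_a|\le|u(x')-u_{X_b}|+C\sum_{i\ge k}r_i\Bigl(\fint_{B(x',Cr_i)}g^q\,d\mu\Bigr)^{1/q}.
\]
By (B1), the first term on the right has integral at most $Cr_k\int_{CB}g\,d\mu$ over $B$. For the other terms, Jensen's inequality, Fubini's theorem and Ahlfors regularity give
\[
\fint_B\Bigl(\fint_{B(x',Cr_i)}g^q\,d\mu\Bigr)^{1/q}d\mu(x')\lesssim\Bigl(\fint_{C'B}g^q\,d\mu\Bigr)^{1/q}.
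\]
Since $\sum_{i\ge k}r_i\lesssim R$ and $\fint_B|u-u_B|\le2\fint_B|u-u_a|$, the theorem follows.\qed

\section{The Homeomorphisms}
Let $\nu_\fD$ be the measure on a thin set $\fD$ that gives mass $1/N_k$ to each $k$-interval. By \eqref{eq:thin}, $\nu_\fD(B(y,r_k))\approx1/N_k$ for $y\in\fD$. The estimate \eqref{eq:nu} also holds for the natural measure on the Cantor set $\fC$ of Section~\ref{sec:planar}. Thus in both constructions $\nu\times\nu_\fD$ gives mass $\approx2^{-k}/N_k$ to balls of radius $r_k$ centered in $E$, and
\begin{equation}\label{eq:Ereg}
\text{for the sequence \eqref{eq:main}, the set $E$ is Ahlfors $s$-regular.}
\end{equation}

Let $\phi\colon I\to[0,1]$ be the Cantor function of $\fD$. It is continuous, nondecreasing and locally constant off $\fD$, and its values on the gaps of step $j$ lie in $2^{-j}\Z$.

By Theorem~\ref{thm:PI} and (P2), we may replace the metric of a block space by its length metric. We do so from now on for the thin spaces of Section~\ref{sec:general}. This preserves regularity, Poincar\'e inequalities and absolute continuity on curves. It also preserves the limit in \eqref{eq:conf}, since the length metric lies between the original metric and the weighted length of a geodesic of $L$.

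\subsection{Maps that preserve blocks}
\begin{lemma}\label{lem:H1}
Let $X$ and $X'$ be spaces from Section~\ref{sec:general}, built from the same $L$, with $X$ thin. Let $f\colon X\to X'$ be a homeomorphism that maps each block onto a block and preserves the coordinate $z$. Then $H_f=1$ on $X\setminus E$.
\end{lemma}
\begin{proof}
Let $x\notin E$. The blocks are compact and form a locally finite family in $X\setminus E$, so every $x'$ near $x$ shares a block with $x$. By \eqref{eq:conf},
\begin{equation}\label{eq:ratio}
\lim_{x'\to x}\frac{d(f(x),f(x'))}{d(x,x')}=\frac{t'(f(x))}{t(x)}=:\lambda\in(0,\infty),
\end{equation}
where $t'$ is the weight of $X'$. Since $X$ is compact and connected and $f$ is a homeomorphism, both $L_f(x,r)$ and $l_f(x,r)$ equal $(\lambda+o(1))r$.
\end{proof}

Let $X$ and $X'$ be built from the same $G$ and $L$, but from two scale sequences $(r_k)$ and $(r'_k)$, with a common $\kappa$. We allow $\fD'$ to be fat.

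The identity of $W^\circ$ is uniformly continuous from $d_W$ to $d_{W'}$. This is clear on any finite union of the sets $L_e$. Suppose that $w,w'$ lie over edges of level at least $k$ and that $d_W(w,w')\le r_k$. By Lemma~\ref{lem:W}, the level $k$ ancestors of these edges are at bounded graph distance, and so $d_{W'}(w,w')\lesssim r'_k$. By symmetry, the identity extends to a homeomorphism $\iota\colon W\to W'$.

Let $\psi\colon I\to I'$ be the increasing homeomorphism that maps each collar affinely onto the corresponding collar. Then
\begin{equation}\label{eq:F}
F\colon X\to X',\qquad F(w,y)=(\iota(w),\psi(y)),
\end{equation}
is a homeomorphism. It maps blocks onto blocks and preserves $z$ and $\theta$.

\subsection{Proof of Theorem~\ref{thm:A}}
Put $s=Q-p$. Let $X$ be the thin space of Section~\ref{sec:general} built from the tree and the sequence \eqref{eq:main}. It is compact, geodesic and $Q$-regular, it supports a $q$-Poincar\'e inequality for every $q>p$, and $E$ is $(Q-p)$-regular. Let $Y=X'$ be the $Q$-regular space of Proposition~\ref{prop:fat}, and let $f=F$. By Lemma~\ref{lem:H1}, $H_f=1$ off $E$.

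The function $\Phi(w,y')=|\fD'\cap(-\infty,y']|$ is Lipschitz on $Y$. Hence $U=\Phi\circ f$ is absolutely continuous on every curve on which $f$ is. But $U$ is continuous, nonconstant and locally constant off $E$. By Lemma~\ref{lem:notAC}, for every $q>p$ the map $f$ fails to be absolutely continuous on a family of positive $q$-modulus.

Theorem~\ref{thm:BKR} gives $f\in N^{1,p}(X;Y)$. Since $f\notin N^{1,Q}(X;Y)$, it also shows that $X$ does not support a $p$-Poincar\'e inequality, and hence none with a smaller exponent.

For the planar statement, take the space $X$ of Section~\ref{sec:planar} with $s=2-p$ and the sequence \eqref{eq:main}. Let
\[
f(x,y)=(x,y+\phi(y)),\qquad Y=f(X).
\]
Near each point of $X\setminus E$ the map $f$ is a translation, and the distance to that point is the same in the Euclidean and the length metric. So $H_f=1$ off $E$, and $Y$ is $2$-regular off $f(E)$. The function $U(x,y)=\phi(y)$ is the difference of the second coordinates of $f(x,y)$ and $(x,y)$. It is therefore absolutely continuous on every curve on which $f$ is, and we conclude as before.\qed

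\subsection{Rotating by the Cantor function}
\begin{proposition}\label{prop:rot}
Let $1<s<Q$, and let $X$ be the thin space built from the circular graph and a scale sequence of exponent $s$. There are homeomorphisms $S\colon X\to X$ and $f\colon X\to Y$ such that
\begin{itemize}
\item $S$ is a local isometry on $X\setminus E$, and $H_S=H_f=1$ there,
\item $Y$ is compact, geodesic and Ahlfors $Q$-regular, and supports a $1$-Poincar\'e inequality,
\item for each $q\ge1$ with $q>Q-s$, both maps fail to be absolutely continuous on a family of curves of positive $q$-modulus.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:W}, $\theta$ extends to a Lipschitz function on $W$. Its restriction $\fC\to\R/\Z$ is onto, by binary expansion. If the limits of two rays have the same angle, then the angles of their level $k$ vertices differ by at most $2^{1-k}$. These vertices are then at bounded graph distance, so the limits are within $Cr_k$ of each other for every $k$, and they coincide. Thus $\theta$ maps $\fC$ homeomorphically onto $\R/\Z$. For $\alpha\in\R$, let $\sigma_\alpha$ be the rotation of $\fC$ by the angle $\alpha$.

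If $\alpha\in2^{-j}\Z$, then $(k,i)\mapsto(k,i+2^k\alpha)$ defines an automorphism of the part of $G$ of level at least $j$. It induces a bijection, also denoted by $\sigma_\alpha$, of the union of the corresponding sets $L_e$. This bijection preserves $z$ and $t$ and adds $\alpha$ to $\theta$. All blocks over a gap of step $j$ have level at least $j^2\ge j$, and $\phi$ takes integer values on the two outer components of $I\setminus\fD$. We may therefore define
\[
S(w,y)=(\sigma_{\phi(y)}(w),y).
\]
This is a bijection of $X$ that permutes the blocks, preserves $z$ and $t$, and satisfies
\begin{equation}\label{eq:angle}
\theta\circ S-\theta=\phi(y)\pmod1.
\end{equation}

The map $S$ is continuous on each block, and hence on $X\setminus E$. Suppose that $(w_n,y_n)\to(\xi,y)\in E$. Every limit point of $\sigma_{\phi(y_n)}(w_n)$ has $t=0$ and angle $\theta(\xi)+\phi(y)$, so it equals $\sigma_{\phi(y)}(\xi)$. Thus $S$ is continuous, and by compactness it is a homeomorphism. By \eqref{eq:ratio}, both $S$ and $S^{-1}$ have pointwise Lipschitz constant $1$ off $E$. They therefore preserve the lengths of curves in $X\setminus E$. As $X$ is geodesic, $S$ is a local isometry there.

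Choose $s'$ with $\max\{1,Q-1\}<s'<Q$. Let $Y$ be the thin space built from the circular graph and $r'_k=2^{-k/s'}$. By Theorem~\ref{thm:PI}, it supports a $1$-Poincar\'e inequality. Put $f=F\circ S$, with $F$ as in \eqref{eq:F}. Lemma~\ref{lem:H1} applies to both $S$ and $f$.

The identity \eqref{eq:angle} also holds with $f$ in place of $S$, and $\theta$ is Lipschitz on both spaces. So if $S$ or $f$ is absolutely continuous on a curve, then so is $\phi(y)$ modulo $1$, and hence so is its continuous lift $U(w,y)=\phi(y)$. Lemma~\ref{lem:notAC} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:rot} with $s=Q-p$ and the sequence \eqref{eq:main}. The remaining properties follow from Theorem~\ref{thm:PI}, \eqref{eq:Ereg} and Theorem~\ref{thm:BKR}, as in the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}\label{rem:gauge}
Let $s=Q-p$, let $\vartheta$ be an increasing gauge function, and put
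\[
s_\vartheta=\limsup_{\rho\to0}\frac{\log\vartheta(\rho)}{\log\rho}.
\]
If $s_\vartheta<s$, then sets of $\sigma$-finite $\cH^\vartheta$-measure have dimension less than $s$, and Corollary~\ref{cor}(a) applies to them. If $s_\vartheta\ge s$, for instance if $\vartheta(\rho)=\rho^s\log^A(1/\rho)$ near zero, then Theorems~\ref{thm:A} and~\ref{thm:B} hold with the regularity of $E$ replaced by $\cH^\vartheta(E)=\cH^s(E)=0$.

To prove this, replace $\vartheta$ by $\max\{\vartheta(\rho),\rho^s\}$, and fix positive numbers $s_i$ that increase strictly to $s$. Let $n_1=0$, and let $r_{k+1}/r_k=2^{-1/s_i}$ for $n_i\le k<n_{i+1}$. For any increasing sequence $(n_i)$ this is a scale sequence of exponent $s$. Given $n_i$, there are arbitrarily small $\rho_i$ with $\vartheta(\rho_i)\le\rho_i^{s_{i+1}}$. Let $k=n_{i+1}$ be the first index with $r_k\le\rho_i/i$. Since $2^k\le r_k^{-s_i}$ and $N_k\le2^{\sqrt k}$, taking $\rho_i$ small ensures that $k>n_i$ and $2^kN_k\vartheta(\rho_i)<1/i$. The set $E$ is covered by $2^kN_k$ sets of diameter at most $Cr_k$, and $Cr_k\le\rho_i$ for large $i$. Hence $\cH^\vartheta(E)=0$. The rest of the proofs is unchanged.
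\end{remark}

\section{Exceptional Sets of $\sigma$-finite Length}
In this section $X$, $Y$, $E$ and $f$ are as in Theorem~\ref{thm:C}, and $\mu_X,\mu_Y$ are the regular measures. Curves are rectifiable and nonconstant, and we use the same symbol for a curve and its trace. The point of the proof is that almost every curve in $Y$ has a preimage that meets $E$ in a set of zero length.

\subsection{A covering argument}
The following lemma is a variant of the argument in \cite{BKR}.

\begin{lemma}\label{lem:cover}
Let $n\ge1$ and $\eta>0$. Let $\Omega\subset X$ be open, let $\omega\colon\Omega\to(0,\infty)$ be continuous, and let $A\subset\Omega\cap\{h_f<n\}$. There are balls $B_i=B(x_i,r_i)\subset\Omega$ that cover $A$, and a Borel function $\rho\ge0$ on $Y$, such that
\[
\int_Y\rho^Q\,d\mu_Y\lesssim_n\int_\Omega\omega^Q\,d\mu_X
\qquad\text{and}\qquad
\sum_{i:\,f(B_i)\cap\gamma\ne\emptyset}r_i\sup_{B_i}\omega\le\int_\gamma\rho\,ds
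\]
for every curve $\gamma$ in $Y$ with $\diam\gamma\ge\eta$.
\end{lemma}
\begin{proof}
For each $x\in A$ choose $r_x<\min\{1,\diam X\}$ so that $B_x=B(x,r_x)\subset\Omega$ and $\sup_{B_x}\omega\le2\inf_{B_x}\omega$, and so that $l_x=l_f(x,r_x)$ satisfies $4nl_x<\eta$ and
\[
B(f(x),l_x)\subset f(B_x)\subset B(f(x),nl_x).
\]
Treat the classes $\{x:2^{-j}\le r_x<2^{1-j}\}$ in the order $j=1,2,\dots$. Within a class, repeatedly select a point $x$ that is not yet covered, and whose $l_x$ exceeds half the supremum over the uncovered points of that class. The selected points are $2^{-j}$-separated, so the class is covered after finitely many steps.

Enumerate the selected points as $x_i$, with corresponding $r_i$, $l_i$, $B_i$. For $i<i'$ we have $x_{i'}\notin B_i$, so
\[
d(x_i,x_{i'})\ge r_i\quad\text{and}\quad d(f(x_i),f(x_{i'}))\ge l_i.
\]
If the two points are in the same class, then $r_{i'}\le2r_i$ and $l_{i'}\le2l_i$. If not, then $r_{i'}<r_i$, so $x_i\notin B_{i'}$ and $d(f(x_i),f(x_{i'}))\ge l_{i'}$. It follows that the balls $B(x_i,r_i/4)$ are pairwise disjoint, and so are the balls $B(f(x_i),l_i/4)$.

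Put $\omega_i=\sup_{B_i}\omega$ and
\[
\rho=\sum_i\frac{r_i\omega_i}{l_i}\,\chi_{B(f(x_i),2nl_i)}.
\]
A curve of diameter at least $\eta$ that meets $f(B_i)$ has length at least $l_i$ in $B(f(x_i),2nl_i)$. This gives the second inequality. By \eqref{eq:boj}, disjointness and regularity,
\[
\int_Y\rho^Q\,d\mu_Y\lesssim_n\sum_i(r_i\omega_i)^Q\lesssim\int_\Omega\omega^Q\,d\mu_X.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
For $Q$-almost every curve $\gamma$ in $Y$, $\cH^1(f^{-1}(\gamma)\cap\{h_f>H\})=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:off}, the set $\{h_f>H\}$ is a countable union of sets $A$ of two types: either $\cH^1(A)<\infty$, or $A$ is a $\mu_X$-null subset of $\{h_f<n\}$ for some $n$. Fix such a set and $\eta>0$. It suffices to find functions $\rho$ of arbitrarily small $L^Q$-norm such that the Hausdorff content satisfies
\begin{equation}\label{eq:content}
\cH^1_\infty(f^{-1}(\gamma)\cap A)\le2\int_\gamma\rho\,ds\qquad\text{whenever }\diam\gamma\ge\eta.
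\end{equation}
Indeed, the curves for which both the diameter and this content are at least $\eta$ then have zero modulus, and we let $\eta\to0$ along a sequence.

For a set of the second type, apply Lemma~\ref{lem:cover} with $\omega=1$ and a neighborhood $\Omega$ of $A$ of small measure.

For a set of the first type, let $0<\tau<\eta/8$. Since $f$ is uniformly continuous, we can cover $A$ by sets $A_i$ with $\sum_i\diam A_i\le\cH^1(A)+1$ and $f(A_i)\subset B(y_i,\tau)$ for some $y_i\in Y$. Put $T=\log(\eta/(4\tau))$, and let $\rho_i=(T\,d(y_i,\cdot))^{-1}$ on $\{\tau\le d(y_i,\cdot)\le\eta/4\}$ and $\rho_i=0$ elsewhere. By regularity, $\|\rho_i\|_Q\lesssim T^{1/Q-1}$. Moreover, $\int_\gamma\rho_i\,ds\ge1$ if $\gamma$ meets $f(A_i)$ and $\diam\gamma\ge\eta$. So $\rho=\sum_i(\diam A_i)\rho_i$ satisfies \eqref{eq:content}. By Minkowski's inequality,
\[
\|\rho\|_Q\lesssim(\cH^1(A)+1)\,T^{1/Q-1},
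\]
which tends to zero as $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Let $x_0\in X$ and $0<2r\le R$. Let $K_1\subset B(x_0,r)$ and $K_2\subset X\setminus B(x_0,R)$ be compact, and let $\Gamma$ be the family of curves joining $f(K_1)$ to $f(K_2)$ in $Y$. We claim that
\begin{equation}\label{eq:ring}
\Mod_Q\Gamma\lesssim\bigl(\log(R/r)\bigr)^{1-Q}.
\end{equation}
Apply Lemma~\ref{lem:cover} with $n=H+1$, $\eta=\dist(f(K_1),f(K_2))$ and
\[
\Omega=\{r<d(x_0,\cdot)<R\},\qquad\omega=1/d(x_0,\cdot),\qquad A=\Omega\cap\{h_f<n\}.
\]
The function $u=\log d(x_0,\cdot)$ is Lipschitz on $\Omega$, and its oscillation on $B_i$ is at most $2r_i\sup_{B_i}\omega$. For $\gamma\in\Gamma$, it takes every value in $(\log r,\log R)$ on $f^{-1}(\gamma)\cap\Omega$. By Lemma~\ref{lem:null}, for $Q$-almost every $\gamma$, almost all of these values are taken on $A$. For such $\gamma$ we get $\log(R/r)\le2\int_\gamma\rho\,ds$. Since $\int_\Omega\omega^Q\,d\mu_X\lesssim\log(R/r)$, the claim follows.

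We finish with the standard ring argument of \cite{HK98}. Let $y_0=f(x_0)$, fix $x_*\ne x_0$, and put $r=l_{f^{-1}}(y_0,\tau)$ and $R=L_{f^{-1}}(y_0,\tau)$. Take $\tau$ so small that $R\le d(x_0,x_*)$ and $d(y_0,f(x_*))\ge2\tau$. By compactness there are points $x_1,x_2$ with
\[
d(x_0,x_1)=r,\quad d(y_0,f(x_1))\ge\tau,\qquad d(x_0,x_2)=R,\quad d(y_0,f(x_2))\le\tau.
\]
By linear local connectivity there are continua $K_1\subset B(x_0,2\lambda r)$ containing $x_0$ and $x_1$, and $K_2\subset X\setminus B(x_0,R/\lambda)$ containing $x_2$ and $x_*$. Suppose that $R\ge4\lambda^2r$. Then $f(K_1)$ and $f(K_2)$ are disjoint, both have diameter at least $\tau$, and their distance is at most $\tau$. By (P3) and \eqref{eq:ring},
\[
1\lesssim\Bigl(\log\frac{R}{2\lambda^2r}\Bigr)^{1-Q}.
\]
Hence $R/r$ is bounded independently of $y_0$, and $f^{-1}$ is metrically quasiconformal. By (P4) it is quasisymmetric, and therefore so is $f$.\qed

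\begin{proof}[Proof of Corollary~\ref{cor}]
If $s<Q-p$, apply Theorem~\ref{thm:BKR} with an exponent $p'\in(p,Q-s)$. If $s\ge Q-p$, Theorem~\ref{thm:A} gives a counterexample. This proves (a).

For (b), let $s\le1$. By (P3), $X$ is linearly locally connected, so Theorem~\ref{thm:C} shows that $f$ is quasisymmetric. In particular $H_f$ is bounded, and Theorem~\ref{thm:BKR} with the empty exceptional set and any exponent in $(p,Q)$ gives $f\in N^{1,Q}$.

Finally, let $s>1$ and $s\ge Q-p$. Use Proposition~\ref{prop:rot} with the sequence \eqref{eq:main}. The space $X$ supports a $q$-Poincar\'e inequality for all $q>p$, the set $E$ is $s$-regular, and $Y$ supports a $1$-Poincar\'e inequality, but $f\notin N^{1,Q}$.
\end{proof}

\begin{thebibliography}{HKST}
\bibitem[BKR]{BKR} Z.~M. Balogh, P.~Koskela and S.~Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. \textbf{17} (2007), 645--664.
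\bibitem[BBS]{BBS} A.~Bj\"orn, J.~Bj\"orn and N.~Shanmugalingam, \emph{Extension and trace results for doubling metric measure spaces and their hyperbolic fillings}, J. Math. Pures Appl. \textbf{159} (2022), 196--249.
\bibitem[BHK]{BHK} M.~Bonk, J.~Heinonen and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).
\bibitem[EKN]{EKN} B.~Esmayli, P.~Koskela and K.~Nguyen, \emph{Exceptional sets for quasiconformal mappings in general metric spaces II}, arXiv:2603.29769.
\bibitem[Ge]{Geh} F.~W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. \textbf{103} (1962), 353--393.
\bibitem[He]{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.
\bibitem[HK95]{HK95} J.~Heinonen and P.~Koskela, \emph{Definitions of quasiconformality}, Invent. Math. \textbf{120} (1995), 61--79.
\bibitem[HK98]{HK98} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.
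\bibitem[HKST]{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem[KK]{KK} S.~Kallunki and P.~Koskela, \emph{Metric definition of $\mu$-homeomorphisms}, Michigan Math. J. \textbf{51} (2003), 141--151.
\bibitem[Ke]{Ke} S.~Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. \textbf{245} (2003), 255--292.
\bibitem[KW]{KW} P.~Koskela and K.~Wildrick, \emph{Exceptional sets for quasiconformal mappings in general metric spaces}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn020.
\bibitem[La]{La} T.~J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.
\bibitem[LZ]{LZ} P.~Lahti and X.~Zhou, \emph{Metric quasiconformality and Sobolev regularity in non-Ahlfors regular spaces}, Anal. Geom. Metr. Spaces \textbf{12} (2024), Paper No. 20240001.
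\bibitem[Nt1]{Nt1} D.~Ntalampekos, \emph{Metric definition of quasiconformality and exceptional sets}, Math. Ann. \textbf{389} (2024), 3231--3253.
\bibitem[Nt2]{Nt2} D.~Ntalampekos, \emph{Metric surfaces and conformally removable sets in the plane}, arXiv:2408.17174.
\bibitem[Wi]{Wil} M.~Williams, \emph{Dilatation, pointwise Lipschitz constants, and condition $N$ on curves}, Michigan Math. J. \textbf{63} (2014), 687--700.
\end{thebibliography}
\end{document}
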